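\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\iso}{iso}
\DeclareMathOperator{\osc}{osc}

\title{Isoperimetric inequalities in the $\ell_p$ cube and torus for large $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all sufficiently large finite $p$, we find the subsets of the cube with the smallest $\ell_p$-neighborhoods, for every volume in dimensions up to exponential in $p$, and in every dimension for volumes down to doubly exponentially small in $p$. The base of the exponential is best possible for our formula. As a corollary, we prove the $\ell_p$ version of the spheres--cylinders--planes conjecture in these ranges.
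\end{abstract}

\section{Introduction}

Given $1\le p<\infty$, a set $A\subseteq[0,1]^n$ and $\delta>0$, let
\[
N_\delta[A]=\{x\in[0,1]^n:\|x-a\|_p<\delta\text{ for some }a\in A\},\qquad
\iso_n(\alpha,\delta)=\inf\bigl\{|N_\delta[A]|:|A|\ge\alpha\bigr\},
\]
where $|\cdot|$ is Lebesgue measure. Baker, Briggs, Fernandez and Wells~\cite{BBFW} computed the analogous function for $p=\infty$ and asked for its value for other $p$. We answer their question for all large $p$, in essentially the largest range of dimensions in which a formula like theirs can hold. Put
\[
\mu_t=\frac{\Gamma(1+1/p)}{\Gamma(1+t/p)^{1/t}},\qquad \Delta(\delta)=(1-\delta)^{1-1/\delta}\quad(0<\delta<1).
\]
The function $\Delta$ decreases from $e$ to $1$. A \emph{tube} is a set of the form
\[
\mathbf T_t(r)=\{x\in[0,1]^n:x_1^p+\dots+x_t^p\le r^p\};
\]
its volume is $(\mu_tr)^t$ when $r\le1$.

\begin{theorem}\label{mainCube}
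For each $\eps\in(0,1)$ there is a $p_0$ with the following property. If $p\ge p_0$, $0<\delta<1$ and $n^{1/p}\le(1-\eps)\Delta(\delta)$, then for every $0<\alpha\le1$,
\begin{equation}\label{formula}
\iso_n(\alpha,\delta)=\min_{t\in[n]}\Bigl\{\bigl(\alpha^{1/t}+\mu_t\delta\bigr)^t,\ 1-\bigl((1-\alpha)^{1/t}-\mu_t\delta\bigr)_+^t\Bigr\}.
\end{equation}
If this number is less than $1$, then, up to null sets and symmetries of the cube, every optimizer is a tube when $\alpha\le(1-\delta)/2$ and the complement of a tube otherwise.
\end{theorem}

For example, once $p$ exceeds an absolute constant, \eqref{formula} holds for all $\delta\le1/2$ and $n\le1.9^p$. Unless the volume is extremely small, no restriction on the dimension is needed.

\begin{theorem}\label{mainAll}
For $p\ge p_0(\eps)$, the conclusions of Theorem~\ref{mainCube} hold in every dimension $n$, provided that $0<\alpha\le(1-\delta)/2$ and $(\log(e/\alpha))^{1/p}\le(1-\eps)\Delta(\delta)$.
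\end{theorem}

Larger volumes correspond to these by exchanging $A$ with the complement of $N_\delta[A]$. The threshold $\Delta(\delta)$ is sharp in both theorems.

\begin{theorem}\label{mainSharp}
Let $p\ge p_0(\eps)$, $0<\delta\le1-\eps$ and $k=\lceil((1+\eps)\Delta(\delta))^p\rceil$. There is an $\alpha\le(1-\delta)/2$ with $\log(1/\alpha)=O_\eps(k)$ for which \eqref{formula} is false in every dimension $n\ge k$.
\end{theorem}

These results carry over to the torus.

\begin{corollary}\label{mainTorus}
Under the hypotheses of Theorem~\ref{mainCube} or~\ref{mainAll}, the least volume of the $\ell_p$-neighborhood of radius $\delta/2$ of a set of volume $\alpha$ in $\R^n/\Z^n$ is the right-hand side of \eqref{formula}.
\end{corollary}

Letting $\delta\to0$ solves the surface area problem. Write
\[
M_p(A)=\liminf_{\delta\to0^+}\frac{|N_\delta[A]|-|A|}{\delta}.
\]
For smooth sets this is the anisotropic perimeter inside the cube whose Wulff shape is the $\ell_p$ ball.

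\begin{corollary}\label{mainContent}
Let $p\ge p_0(\eps)$ and $0<\alpha\le1/2$, and suppose that $\min\{n,\log(e/\alpha)\}\le(e-\eps)^p$. Then
\[
\min\bigl\{M_p(A):A\subseteq[0,1]^n,\ |A|=\alpha\bigr\}=\min_{t\in[n]}t\mu_t\alpha^{1-1/t},
\]
and a tube attains the minimum.
\end{corollary}

The neighborhood problem had been solved at the two ends of the scale: for $p=1$ by the grid theorem of Bollob\'as--Leader~\cite{BLvertex}, and for $p=\infty$ in~\cite{BBFW}, which extends the surface area inequality of~\cite{BLedge}. Sending $p\to\infty$ in \eqref{formula} gives back the formula of~\cite{BBFW} for the unit cube.

For other norms, earlier work concerns surface area. Bonacini--Fiorini~\cite{BF} treat every norm when $n=2$. For $p=2$ and $n=3$, the optimality of tubes is the spheres--cylinders--planes conjecture, recently proved by OpenAI~\cite{OAI} and by Deng--Li--Liu~\cite{DLL}. Milman~\cite{Milman}, following Pedrosa--Ritor\'e~\cite{PR}, showed that its analogue fails for $n\ge10$; Theorem~\ref{mainSharp} uses the same mechanism. In arbitrary dimension, Euclidean slabs are optimal near volume $1/2$ (see Glaudo~\cite{Glaudo}), on an interval which Yu~\cite{Yu} showed to be independent of $n$. To our knowledge, neither problem had been solved for all volumes for any $1<p<\infty$ and $n\ge4$. We do not compute $p_0$, and our method does not reach $p=2$.

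\medskip

As in~\cite{BLedge,BBFW,Milman}, we slice the cube and induct on $n$. For finite $p$ the obvious induction fails. The right-hand side of \eqref{formula} has corners where the best $t$ changes, and a small oscillation of the slice volumes across a corner appears to gain more than it costs. We therefore prove a stronger bound, which depends on the number of coordinates in which the set is short and has no corners. A nearly optimal set turns out to be either short or nearly constant in each coordinate. A nearly constant coordinate can be removed with no loss at all, and if every coordinate is short we use a modification of Knothe's map~\cite{Knothe}. Combining rough structure with an exact local inequality is also the strategy of~\cite{Glaudo,Yu}, and our use of the deficit in the AM--GM inequality follows Figalli--Maggi--Pratelli~\cite{FMP}.

\section{The isoperimetric problem}

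A set and its closure have the same neighborhood, so we may work with compact sets. The problem is self-dual:
\begin{equation}\label{dual}
B=[0,1]^n\setminus N_\delta[A]\quad\Longrightarrow\quad N_\delta[B]\cap A=\varnothing .
\end{equation}

\begin{lemma}\label{oneD}
If $E\subseteq[0,1]$ is compact and non-empty and $s>0$, then $|N_s[E]|\ge\min\{1,|E|+s\}$. If $|N_s[E]|=|E|+s<1$, then $E$ is an interval containing $0$ or $1$.
\end{lemma}
\begin{proof}
Each component of $[0,1]\setminus E$ contributes a positive amount to $|N_s[E]|-|E|$. If $|N_s[E]|<1$, some component is not covered. It contributes $s$ if it contains $0$ or $1$, and $2s$ otherwise.
\end{proof}

Throughout, $\eps$ is fixed and $p$ is large. The positive constants $c$ and those implied by $O(\cdot)$ and $\asymp$ depend only on $\eps$. We write $o(1)$ for a quantity tending to $0$ as $p\to\infty$, \emph{uniformly in the dimension, volume, radius and set}, and $o(X)$ for $o(1)X$. An $o(1)$ in the conclusion of a lemma may depend on those in its hypothesis. The statement that we prove by induction contains no error terms, so these errors do not accumulate.

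For $0<\zeta<1$, the deficit in the weighted AM--GM inequality is
\[
\phi_\zeta(z)=\log(1-\zeta+\zeta z)-\zeta\log z\ge0 .
\]
It decreases on $(0,1]$ and vanishes only at $1$. For positive $x,y,\rho,s,a$ one checks that
\begin{align}
x+y&=\Bigl(\frac x{1-\zeta}\Bigr)^{1-\zeta}\Bigl(\frac y\zeta\Bigr)^\zeta\exp\phi_\zeta\Bigl(\frac{(1-\zeta)y}{\zeta x}\Bigr),\label{amgm}\\
\phi_\zeta(\rho/a)&=\zeta\int_\rho^a\frac{x-\rho}{x(x+s)}\,dx\qquad\text{if }\zeta=\frac s{\rho+s}.\label{deficit}
\end{align}

\section{Compressions}

Let $A$ be compact. The compression $C_iA$ replaces each non-empty fiber $A^z$ of $A$ in direction $i$ by $[0,|A^z|]$. It is compact and has the same volume as $A$. The fiber of $N_\delta[A]$ over $z'$ is the union of the sets $N_s[A^z]$ with $s>0$ and $s^p+\|z-z'\|_p^p=\delta^p$. By Lemma~\ref{oneD}, it is at least as long as the corresponding fiber of $N_\delta[C_iA]$. Hence $|N_\delta[C_iA]|\le|N_\delta[A]|$.

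A \emph{down-set} is a compact $A\subseteq[0,1]^n$ such that $0\le x\le a\in A$ (coordinatewise) implies $x\in A$. Since $C_i$ preserves monotonicity in the other directions, $C_n\cdots C_1A$ is a down-set. After shrinking, it suffices to consider down-sets of volume exactly $\alpha$. For uniqueness we must also undo compressions.

\begin{lemma}\label{undo}
Let $D$ be the image of $\mathbf T_t(r)$ under a symmetry of the cube, with $r>0$ and $r+\delta<1$. If $A$ is compact, $C_iA=D$ up to a null set, and $|N_\delta[A]|=|N_\delta[D]|$, then $A$ is also such an image, up to a null set.
\end{lemma}
\begin{proof}
Being closed, $C_iA$ contains $D$. If $D$ does not depend on $x_i$, then $A\supseteq D$ and we are done. Otherwise we may assume that $D=\mathbf T_t(r)$ and $i=1$. The fiber lengths of $N_\delta[A]$ are lower semicontinuous, and they dominate those of $N_\delta[D]$, which are continuous. So the two agree everywhere.

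Let $Z$ be the convex set of those $z$ with $l=|D^z|>0$. Given $z\in Z$, obtain $z'$ by multiplying $z_2,\dots,z_t$ by $1+\delta/r$, and put $s=\delta l/r$. The fiber of $N_\delta[A]$ over $z'$ has length $l+s<1$ and contains $N_s[A^z]$. By Lemma~\ref{oneD}, $A^z$ is $[0,l]$ or $[1-l,1]$. The conditions $0\in A^z$ and $1\in A^z$ are closed, so the same option occurs throughout $Z$.
\end{proof}

Fix a down-set $A$ and a direction. For $0<t\le1$, let $A_t\subseteq[0,1]^{n-1}$ be the slice at height $t$, and let $A_0$ be the closure of the union of these slices. The function $u(t)=|A_t|$ is non-increasing, left-continuous and continuous at $0$; we call any such non-negative function a \emph{profile}. If $s^p+\delta'^p=\delta^p$, the slice of $N_\delta[A]$ at height $t$ contains $N_{\delta'}[A_{(t-s)_+}]$. Therefore, if $|N_{\delta'}[A_t]|\ge F(u(t))$ for $0\le t\le1-s$, then
\begin{equation}\label{slicing}
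|N_\delta[A]|\ge\F_s(F,u),\qquad\text{where}\quad \F_s(F,u)=sF(u(0))+\int_0^{1-s}F(u(t))\,dt .
\end{equation}

\section{Tubes and their complements}

The numbers $\kappa_j=\int_0^1(1-x^p)^{(j-1)/p}dx$ decrease, and $\mu_j^j=\kappa_1\cdots\kappa_j$. So the $\mu_j$ decrease too. Restricting the integral to $x^p\le1/(2j)$ gives $\kappa_j\ge(4j)^{-1/p}$, and $1-x^p\le e^{-x^p}$ gives $\kappa_j\le(2p/j)^{1/p}$. Also, $\mathbf T_j(1)\subseteq[0,1]^j$ contains $[0,j^{-1/p}]^j$. Thus, uniformly in $j$,
\begin{equation}\label{mu}
\kappa_j=(1+o(1))j^{-1/p},\qquad j^{-1/p}\le\mu_j=(1+o(1))j^{-1/p}.
\end{equation}
For a volume $v>0$, a radius $\delta$ and $j\ge1$, set
\[
\rho_j=v^{1/j},\qquad d_j=\mu_j\delta,\qquad r_j=\frac{\rho_j}{\mu_j},\qquad \xi_j=\frac{d_j}{\rho_j+d_j}=\frac\delta{r_j+\delta},\qquad R_j(v,\delta)=(\rho_j+d_j)^j .
\]
For $v\le1$, the $\rho_j$ and $r_j$ increase with $j$, and the $\xi_j$ decrease. The function $R_j$ is concave in $v$, its logarithm is convex in $\log v$, and
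\begin{equation}\label{slopes}
\frac{\partial\log R_j}{\partial\log v}=1-\xi_j,\qquad \frac{\partial\log R_j}{\partial\log\delta}=j\xi_j,\qquad R_j\le v+j\delta(\rho_j+\delta)^{j-1}.
\end{equation}

\begin{lemma}\label{upper}
The right-hand side of \eqref{formula} is always an upper bound for $\iso_n(\alpha,\delta)$. Moreover, if $t\le n$, $\alpha<1$ and $r_t+\delta>1$, then $\iso_n(\alpha,\delta)<R_t(\alpha,\delta)$.
\end{lemma}
\begin{proof}
Choose $r\ge r_t$ with $|\mathbf T_t(r)|=\alpha$. We have $N_\delta[\mathbf T_t(r)]\subseteq\mathbf T_t(r+\delta)$. Multiplying the first $t$ coordinates by $r/(r+\delta)$ maps the latter set into $\mathbf T_t(r)$, and misses a set of positive measure if $r+\delta>1$. As $(1+\delta/r_t)^t\alpha=R_t$, this handles the first term of \eqref{formula}. For the second, take a tube $B$ with $R_t(|B|,\delta)=1-\alpha$ and apply \eqref{dual}. If there is no such tube, the second term is $1$.
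\end{proof}

To compare different values of $j$, fix $v\le1$ and $d>0$. Then
\[
\frac{d}{dx}\,x\log(v^{1/x}+d)=h(v^{1/x}),\qquad h(\rho)=\log(\rho+d)-\frac{\rho\log\rho}{\rho+d},\qquad h'(\rho)=\frac{d\log(1/\rho)}{(\rho+d)^2}.
\]
So $h$ increases on $(0,1]$. Taking $d=d_j\ge d_{j+1}$, we obtain
\begin{equation}\label{next}
\log\frac{R_{j+1}}{R_j}\le\int_0^1h\bigl(\rho_j^{j/(j+x)}\bigr)dx\le\int_0^1h\bigl(\rho_j^{1/(1+x)}\bigr)dx=\log\frac{(\sqrt{\rho_j}+d_j)^2}{\rho_j+d_j}\le\xi_j\bigl(2\sqrt{\rho_j}+d_j-1\bigr).
\end{equation}
The threshold $\Delta$ enters through the identity, valid for $d=\mu\delta$,
\begin{equation}\label{H}
h(\mu r)=\frac\delta{r+\delta}\bigl(\log\mu+H(r)\bigr),\qquad H(r)=1+\frac1\delta\int_r^{r+\delta}\log x\,dx .
\end{equation}
Here $H(1-\delta)=\log\Delta(\delta)$ and $0<H'(r)\le1/r$.

\begin{proof}[Proof of Theorem~\ref{mainSharp}]
Let $r=(1+\eps/2)(1-\delta)$ and $\alpha=(\mu_kr)^k$. By \eqref{mu}, $c\le\mu_kr\le1-c$, so $\log(1/\alpha)\asymp k$. Let $j\in[n]$ minimize $R_j(\alpha,\delta)$, and suppose that $j<k$. Then \eqref{next} gives $\rho_j\ge\eps^2/4$, so $j\asymp k$. Since $\rho_{j+1}\le\mu_jr<1$, it also gives $\log(R_{j+1}/R_j)\le h(\mu_jr)$. This is negative, because
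\[
\log\mu_j+H(r)\le\log\frac{1+\eps/2}{1+\eps}+o(1),
\]
which contradicts the choice of $j$. Hence $j\ge k$ and $r_j+\delta>1$, and Lemma~\ref{upper} gives $\iso_n(\alpha,\delta)<\min_tR_t$.

Finally, \eqref{slopes} with index $\lceil\sqrt k\rceil$ gives $\min_tR_t\le\alpha+o(\delta)$. The other terms of \eqref{formula} are at least $1-(1-\alpha)(1-d_t)^t\ge\alpha+\delta/4$.
\end{proof}

From now on, fix $\delta_0$ with $(1-\eps)\Delta(\delta_0)\ge1$, so that $1-\delta_0\ge c$. All radii lie in $(0,\delta_0]$. Set
\[
K=\bigl\lfloor\bigl((1-\eps/2)\Delta(\delta_0)\bigr)^p\bigr\rfloor,\qquad\text{so that}\quad p^2\le K\le e^p .
\]
For $v\le1$ and $1\le j\le K+2$ we have
\begin{equation}\label{crude}
\mu_j\ge1/3,\qquad \xi_j\ge\delta/4,\qquad R_j\ge v(1+\delta/3)^j\ge ve^{j\delta/4}.
\end{equation}
Above dimension $K$, very small sets need a weaker bound, and we use $R_0(v,\delta)=ve^{K\delta/8}$. Define
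\[
(J_n,\xi)=\begin{cases}([n],\ \xi_n),&n\le K,\\ (\{0\}\cup[K],\ \delta/4),&n>K,\end{cases}\qquad
q_n=\min_{j\in J_n}R_j,\qquad L=\min\{n,K,\log(e/v)\}.
\]
The number $\xi$ is our unit for relative errors. Note that $\delta/4\le\xi\le\xi_j$ for every positive $j\in J_n$.

\begin{defn}
An index $j\in J_n$ is \emph{competitive} at $(v,\delta)$ in dimension $n$ if $R_j\le e^{o(\xi)}q_n$.
\end{defn}

\begin{lemma}\label{competitive}
Let $0<v\le1$ and let $j$ be competitive.
\begin{enumerate}
\item If $j=0$, then $K=O(L)$. If $n>K$, then $j\le K/2+1$.
\item If $j\ge2$, then $\rho_j\le(1-d_j)/2+o(1)$ and $r_j+\delta\le1-c$.
\item If $1\le j<n$, then $\rho_j\ge(1-d_j)^2/4-o(1)$. If $2\le j<n$, then $\rho_j\ge(1-d_j)^2/4+c$.
\item If $j\ge1$, then $j\asymp L$ and $\xi_j\asymp\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $k=\lceil\log(e/v)\rceil\le K$, then $q_n\le R_k\le ve^{ek\delta}$ for $n>K$. This gives the first claim, and \eqref{crude} gives the second.

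(2) We may assume that $\rho_j\ge(1-\delta_0)/12$. Then $\xi_{j-1}=O(\delta)$. Since
\[
(j-1)\log(\mu_{j-1}/\mu_j)=\log(\mu_j/\kappa_j)=o(1),
\]
replacing $d_{j-1}$ by $d=d_j$ changes $\log R_{j-1}$ by $o(\delta)$. As $R_j\le e^{o(\delta)}R_{j-1}$, we get
\[
o(\delta)\ge\int_0^1h\bigl(\rho_j^{j/(j-x)}\bigr)dx\ge\int_0^1h\bigl(\rho_j^{2/(2-x)}\bigr)dx=\log\Bigl(1+\frac{d(2\rho_j+d-1)}{\rho_j^2+d}\Bigr).
\]
This proves the first claim. If $j\le p$, then $\mu_j=1-o(1)$ and the second follows. If $j>p$, put $r=\rho_{j-1}/\mu_j=r_j-o(1)$. The first integral is at least $h(\mu_jr)$, so \eqref{H} yields
\[
H(r)\le\tfrac1p\log K+o(1)\le H(1-\delta)-\eps/3 .
\]
Thus $r\le(1-\delta)e^{-\eps/3}$.

(3) We have $j+1\in J_n$, so the first claim follows from \eqref{next}. If $j\ge2$, then $c\le\rho_j\le1/2+o(1)$. Hence $\xi_j\asymp\delta$, and the formula for $h'$ shows that the two integrals in \eqref{next} differ by at least $c\delta$. This gives the second claim.

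(4) Part 2 gives $j=O(L)$. The rest is immediate if $j=n$, and follows from $\rho_j\ge c$ if $j<n$.
\end{proof}

If $v\ge c$, a competitive $j\ne1$ has $2\le j=O(1)$, so $v\le\rho_j^2\le(1-\delta)^2/4+o(1)$. Thus only $j=1$ is competitive for $v\ge\frac38(1-\delta)$. Moreover, there is a number $\beta_0(\delta)=(1-\delta)^2/4+o(1)$ such that
\begin{equation}\label{slab}
q_n(v,\delta)=v+\delta\qquad\text{for all $n$ and all }\beta_0(\delta)\le v\le1 .
\end{equation}

\section{A stronger inequality}

\begin{defn}[Short directions]
A down-set $A$ of positive volume is \emph{short} in direction $i$ if $|A\cap\{x_i>1/2\}|\le|A|/4$. Let $m(A)$ be the number of short directions.
\end{defn}

We penalize every index other than $m(A)$ slightly, and then smooth the minimum. Let $\eta=\delta/p$. For an integer $m\ge0$, an index $j\in J_n$ and $0<v\le\frac58(1-\delta)$, put
\[
y_j=\log R_j(v,\delta)+\eta\Bigl(4-\frac{8v}{1-\delta}\Bigr)\mathbf 1_{j\ne m}.
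\]
Define $\Psi_{n,m}(v,\delta)=e^\psi$, where $\psi$ is the unique solution of
\begin{equation}\label{soft}
\sum_{j\in J_n}z_j^p=1,\qquad z_j=\Bigl(1-\frac{y_j-\psi}\eta\Bigr)_+ .
\end{equation}
Clearly $\psi\le\min_jy_j$, so every $j$ with $z_j>0$ is competitive. By the implicit function theorem, $\psi$ is $C^2$.

\begin{lemma}\label{Psi}
Let primes denote derivatives in $\log v$ and dots derivatives in $\log\delta$.
\begin{enumerate}
\item $\Psi_{n+1,m}\le\Psi_{n,m}\le e^{4\eta}q_n$, and $\Psi_{n,n}\le R_n$ if $n\le K$.
\item $\Psi_{n,m}\ge q_n$ for $v\le(1-\delta)/2$, and $\Psi_{n,m}\le q_n$ for $v\ge(1-\delta)/2$.
\item $\psi'$ is a convex combination of the $y_j'$ with $z_j>0$. In particular, $\Psi_{n,m}/v$ is non-increasing in $v$. With extrema taken over the same indices,
\[
\dot\psi\le\max\dot y_j,\qquad \psi''\ge-O(\eta)-\frac{8p}\eta\max(y_j'-\psi')^2 .
\]
\end{enumerate}
\end{lemma}
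\begin{proof}
Part 1 follows from $J_n\subseteq J_{n+1}$ and $\psi\le\min y_j$.

If $v\le\frac38(1-\delta)$, the penalty is at least $\eta$. Substituting $\log q_n$ for $\psi$ then leaves only the term $j=m$ in \eqref{soft}, and that term is at most $1$. So $\psi\ge\log q_n$. If $v\ge\frac38(1-\delta)$, only $j=1$ is competitive and $\psi=y_1$. This proves part 2.

Differentiating \eqref{soft} gives
\[
\sum z_j^{p-1}(\psi'-y_j')=0,\qquad \sum z_j^{p-1}(\dot\psi-\dot y_j+y_j-\psi)=0,
\]
\[
\sum z_j^{p-1}(\psi''-y_j'')=-\frac{p-1}\eta\sum z_j^{p-2}(\psi'-y_j')^2 .
\]
Now use $y_j\ge\psi$, $y_j'\le1$, $y_j''\ge-O(\eta)$, $\sum z_j^{p-1}\ge1$ and $\sum z_j^{p-2}\le(K+1)^{2/p}\le8$.
\end{proof}

The next two sections prove the following theorem by induction on $n$.

\begin{theorem}\label{strong}
Let $p\ge p_0(\eps)$, $n\ge1$ and $0<\delta\le\delta_0$. Every down-set $A\subseteq[0,1]^n$ with $0<|A|\le(1-\delta)/2$ satisfies
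\[
|N_\delta[A]|\ge\Psi_{n,m(A)}(|A|,\delta).
\]
If equality holds, then, up to a null set and a permutation of the coordinates, $A$ is a tube $\mathbf T_t(r)$ with $r+\delta<1$.
\end{theorem}

Slices can have any volume, so we record what the theorem implies for larger sets.

\begin{lemma}\label{large}
Suppose that Theorem~\ref{strong} holds in dimension $n$. If $\beta_0(\delta)\le\beta\le(1-\delta)/2$ and $0<v\le1$, then
\[
\iso_n(v,\delta)\ge\min\Bigl\{q_n(v,\delta),\ \frac{\delta+\beta v}{\delta+\beta}\Bigr\}.
\]
In particular, both $\iso_n\ge q_n$ and the inequality of Theorem~\ref{strong} hold for all volumes up to $\frac58(1-\delta)$.
\end{lemma}
\begin{proof}
For $v\le(1-\delta)/2$, use compressions and Lemma~\ref{Psi}(2). Otherwise, let $|A|=v$ and $b=1-|N_\delta[A]|$. By the case just proved, $b\le(1-\delta)/2$. We may assume that $b>0$, and then \eqref{dual} gives $q_n(b,\delta)\le1-v$. If $b\ge\beta$, this says that $1-b\ge v+\delta$. If $b<\beta$, concavity and \eqref{slab} give $b(\beta+\delta)/\beta\le1-v$, which is the second bound. For the last sentence, take $\beta=\frac38(1-\delta)$ and use Lemma~\ref{Psi}(2).
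\end{proof}

\section{Slices of nearly optimal sets}\label{sec:slices}

Let $n\ge2$ and assume Theorem~\ref{strong} in dimension $n-1$. Fix $\delta$ and $0<\alpha\le(1-\delta)/2$. Unless we say otherwise, $\rho_j,r_j,\xi_j,\xi,L$ and competitiveness refer to $(\alpha,\delta)$ in dimension $n$. Put
\[
R=q_n(\alpha,\delta),\qquad \sigma=\frac1{p^4L},\qquad s=\delta\sigma^{1/p},\qquad \delta'=\delta(1-\sigma)^{1/p}.
\]
Then $s^p+\delta'^p=\delta^p$, $\delta/3\le s\le\delta'$ and $\log(\delta/\delta')\le\sigma$. By \eqref{mu},
\begin{equation}\label{s}
s=(1+o(1))d_j=(1+o(1))\kappa_j\delta\qquad\text{for }L/p\le j\le pL .
\end{equation}
Set $\beta=\max\{\alpha,\beta_0(\delta')\}$ and
\[
R_*(v)=\frac{\delta'+\beta v}{\delta'+\beta},\qquad f(v)=\min\{q_{n-1}(v,\delta'),R_*(v)\}\quad(v>0),\qquad f(0)=0.
\]
The function $f$ is concave and increasing on $[0,\infty)$. By Lemma~\ref{large}, it is a lower bound for $\iso_{n-1}(\cdot,\delta')$. We have $f=R_*$ on $[1,\infty)$, and $f(v)<R_*(v)$ for $v<1-\delta'-\beta$. Applying Lemma~\ref{competitive} and \eqref{slopes} to an index attaining $q_n(\alpha,\delta')$ gives
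\begin{equation}\label{falpha}
f(\alpha)=q_{n-1}(\alpha,\delta')\ge q_n(\alpha,\delta')\ge e^{-o(\xi)}R .
\end{equation}

\begin{theorem}\label{dichotomy}
Let $A\subseteq[0,1]^n$ be a down-set with $|A|=\alpha$ and $|N_\delta[A]|\le e^{4\eta}R$. Its profile $u$ in any direction satisfies one of the following.
\begin{enumerate}
\item[(A)] $u=(1+o(1))\alpha$ on $[0,1-s]$, and $f(\alpha)\le e^{o(\xi)}R$.
\item[(B)] There is a competitive $j\ge1$ such that $u(\rho_j+\gamma)=o(\alpha)$ for each fixed small $\gamma>0$.
\end{enumerate}
\end{theorem}

We first estimate $\F_s$ for profiles with a single non-zero value, and then for nearly constant profiles. By Lemma~\ref{competitive} and \eqref{s}, every competitive $j\ge1$ satisfies
\begin{equation}\label{half}
\rho_j\le(1-s)/2+o(1).
\end{equation}

\begin{lemma}\label{step}
For $0<a\le1$, let $V(a)=(a+s)f(\alpha/a)$. Then $V(a)\ge e^{-o(\xi)}R$. If $V(a)\le e^{o(\xi)}R$, then $s/(a+s)\ge c\xi$, and $a\le\rho_j+o(1)$ for some competitive $j\ge1$.
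\end{lemma}
\begin{proof}
Write $y=\alpha/a$ and $V=V(a)$. There is nothing to prove when $V\ge e^{c\xi}R$.

Suppose first that $L>p$, and let $k=\lceil L/\sqrt p\rceil$. Then $\alpha\le e^{1-L}$ and $\rho_k=o(1)$. By \eqref{slopes}, for some constant $c_1>0$,
\[
e^\xi R\le(1+2\xi_k)R_k\le\alpha+(k+2)\delta(\rho_k+\delta)^{k-1}\le\alpha+\delta e^{-2c_1k}.
\]
On the other hand, $f(y)/y\ge\beta/(\beta+\delta)$, so
\[
V=\alpha f(y)/y+sf(y)\ge\alpha-O(\delta\alpha)+s\min\{y,1\}.
\]
So when $L>p$ we may assume that $y<e^{-c_1k}$. By Lemma~\ref{competitive}, applied at $(y,\delta')$ in dimension $n-1$, three cases remain, whatever the value of $L$.

\paragraph{Case $f(y)=R_0(y,\delta')$, with $n>K$ and $K=O(L)$.}
Here $V\ge(1+s)R_0(\alpha,\delta')\ge e^{c\delta}R$.

\paragraph{Case $f(y)=R_j(y,\delta')$, with $L/p\le j=O(L)$.}
Let $i=j+1$ and $\rho=s\rho_i/d_i=(1+o(1))\rho_i$, so that $\xi_i=s/(\rho+s)$. Apply \eqref{amgm} with $\zeta=\xi_i$ to each factor of $V=(a+s)(y^{1/j}+\mu_j\delta')^j$ and of $R_i$. By \eqref{s},
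\begin{equation}\label{holder}
\log\frac V{R_i}\ge\xi_i\log\frac{s\,\delta'^j}{\kappa_i\delta^i}+\phi_{\xi_i}(\rho/a)=\phi_{\xi_i}(\rho/a)-o(\xi_i).
\end{equation}
If $i=n\le K$, then $\xi_i=\xi$. Otherwise $R\le\min\{R_i,R_{i+1}\}$, where we use \eqref{crude} for indices exceeding $K$. If in addition $\rho_i\le(1-\delta_0)^2/16$, then \eqref{next} gives $R_i\ge e^{c\xi_i}R$ and we are done. So we may assume that $\xi_i\asymp\xi$, and \eqref{holder} gives the first claim.

If $V\le e^{o(\xi)}R$, then $i$ is competitive and $\phi_{\xi_i}(\rho/a)=o(\xi_i)$. By \eqref{deficit}, $a\le\rho+o(1)$ and $a+s=O(\rho+s)$, as required.

\paragraph{Case $f(y)=R_*(y)$, with $L\le p$.}
Here $s=(1+o(1))\delta$ and $y\ge1-\delta'-\beta\ge c$. We claim that
\begin{equation}\label{star}
\frac VR\ge e^{-o(\delta)}\frac{(\beta/y+s)R_*(y)}{\beta+\delta}.
\end{equation}
If $\alpha=\beta$, this follows from $R\le\alpha+\delta$. Otherwise $\alpha<\beta=(1-\delta)^2/4+o(1)$, and we use $R\le(\sqrt\alpha+\delta)^2$. The function $(z^2/y+s)/(z+\delta)^2$ decreases on $[0,sy/\delta]$, which contains $\sqrt\beta$ because $y\ge\frac34(1-\delta)-o(1)$. As $(\sqrt\beta+\delta)^2=\beta+\delta+o(\delta)$, we again get \eqref{star}.

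Since $R_*(y)\ge(s+\beta y)/(\beta+\delta)$, it follows that
\[
\frac VR\ge e^{-o(\delta)}\,\frac{(\beta+s)^2+\beta s(1-y)^2/y}{(\beta+\delta)^2}\ge e^{-o(\delta)}\Bigl(1+c\delta\frac{(1-y)^2}y\Bigr).
\]
This proves the first claim. Next, $a=O(\alpha)$ gives $s/(a+s)\ge c\xi_1\ge c\xi$. If $V\le e^{o(\xi)}R$, then $\xi\le\delta/\alpha$ gives $\alpha(1-y)^2/y=o(1)$, whence $a\le\alpha+o(1)$. An index $j$ attaining $R$ is positive, because $L\le p$, and it has $\rho_j\ge\alpha$.
\end{proof}

For a profile $u$ with integral $\alpha$, define
\[
\osc u=\frac1{s\alpha}\int_{1-s}^1\bigl(u(0)-u(t)\bigr)dt .
\]

\begin{lemma}\label{local}
Suppose that $f(\alpha)\le e^{o(\xi)}R$. Then $\xi\asymp\delta$, and the following hold for every $m$.
\begin{enumerate}
\item Let $F$ be $f$ or $\Psi_{n,m}(\cdot,\delta')$. If $u$ is a profile with integral $\alpha$ and $u=(1+o(1))\alpha$ on $[0,1-s]$, then $\F_s(F,u)\ge F(\alpha)(1+c\delta\osc u)$.
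\item Let $\delta'\le\tilde\delta\le\delta$ and $F=\Psi_{n,m}(\cdot,\tilde\delta)$. Then $F(\alpha)\ge(\tilde\delta/\delta)^{O(L\delta)}\Psi_{n,m}(\alpha,\delta)$, and there is a $\theta\ge c$ such that
\[
F((1+z)\alpha)\ge F(\alpha)\bigl(1+\theta z-O(p^2\delta z^2)\bigr)\qquad\text{for }z=o(1).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By the \emph{slope} of $F$ we mean $\partial\log F/\partial\log v$. Let $\theta_0=(1-s)^2/(1+s)^2$, so $\theta_0\ge c$ and $1-\theta_0\asymp\delta$. By \eqref{falpha}, some $j_0\in J_{n-1}$ is competitive at $(\alpha,\delta')$ in dimension $n$. Lemma~\ref{competitive}(3) then gives $\xi\asymp\delta$.

Let $v=(1+o(1))\alpha$, and let $j\ge1$ be competitive at $(v,\tilde\delta)$ in dimension $n$ or $n-1$. If $j$ is less than that dimension, Lemma~\ref{competitive}(3,4) and \eqref{s} show that the slope of $R_j$ is at least $\theta_0-o(\delta)$, and at least $\theta_0+c\delta$ when $j\ge2$. If $j$ equals that dimension, then $1\le j_0\le j$. The slope of $R_j$ is then at least that of $R_{j_0}$, which obeys the bounds just given.

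If $f(v)=R_*(v)$, then $\alpha$ and $\beta$ both equal $(1-\delta)/2+o(1)$, and the slope of $R_*$ is $\theta_0+o(\delta)$.

When $\alpha\ge(1-\delta_0)^2/8$, the index $0$ does not occur, so all these slopes lie in $[\theta_0-o(\delta),1-c\delta]$. For smaller $\alpha$, neither $R_1$ nor $R_*$ occurs and $j_0\neq1$, so they lie in $[\theta_0+c\delta,1]$. The penalty changes slopes by $O(\eta)=o(\delta)$. By Lemma~\ref{Psi}(3), the slopes of $f$ and $\Psi_{n,m}$ near $\alpha$ therefore lie in an interval $[\theta_1,\theta_2]$ with
\begin{equation}\label{gap}
c\le\theta_1\le\theta_2\le1,\qquad 1-\theta_1=O(\delta),\qquad \theta_1-\theta_0\theta_2\ge c\delta .
\end{equation}
The same lemma, with \eqref{slopes} and Lemma~\ref{competitive}, gives $\dot\psi\le O(L\delta)$ and $\psi''\ge-O(p^2\delta)$. Part 2 follows, since $(1+z)^\theta=1+\theta z-O(\delta z^2)$ for $\theta\in[\theta_1,\theta_2]$.

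For part 1, enlarge $[\theta_1,\theta_2]$ by $o(\delta)$ so that
\[
F((1+z)\alpha)\ge F(\alpha)(1+P(z)),\qquad P(z)=\min\{\theta_1z,\theta_2z\},
\]
in the relevant range. There is a finite measure $\nu\ge0$ with $u/\alpha-1=\int(\mathbf 1_{[0,a]}-a)\,d\nu(a)$, and it satisfies $s\osc u=\int\min\{s,1-a\}\,d\nu(a)$. As $P$ is concave and positively homogeneous,
\[
\frac{\F_s(F,u)}{F(\alpha)}-1\ge\int\Bigl(\theta_1(1-a)\min\{a+s,1\}-\theta_2a(1-a-s)_+\Bigr)d\nu(a).
\]
For $a\ge1-s$ the integrand is $\theta_1(1-a)$. For $a\le1-s$ it equals
\[
\theta_1s-(\theta_2-\theta_1)a(1-a-s)\ge\frac{(1+s)^2}4(\theta_1-\theta_0\theta_2)\ge cs ,
\]
by \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
By \eqref{slicing}, $\F_s(f,u)\le e^{4\eta}R$. We begin by passing to a two-valued profile, as in~\cite{BBFW}. Let $y=u(0)$ and $x=u(1-s)$. Choose $a\in(0,1-s]$ with
\[
\int_0^{1-s}u=ay+(1-s-a)x,
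\]
and define $w_*\in[0,1]$ by $\alpha=ay+(1-a)(1-w_*)\alpha$. Since $0\le u\le x$ on $[1-s,1]$,
\begin{equation}\label{xw}
(1-s-a)x\le(1-w_*)\alpha\le x .
\end{equation}
The function
\[
G(w)=(a+s)f\bigl((1-w+w/a)\alpha\bigr)+(1-s-a)f\bigl((1-w)\alpha\bigr)
\]
is concave on $[0,1]$, with $G(0)=f(\alpha)$ and $G(1)=V(a)$. Bounding $f$ below by its chord on $[x,y]$ shows that $G(w_*)\le\F_s(f,u)\le e^{4\eta}R$.

Choose $\tau=\tau(p)\to0$ so slowly that $\eta$, the error in \eqref{falpha} and the error in the first claim of Lemma~\ref{step} are all $o(\tau\xi)$. Put $w_0=0$ if $f(\alpha)\ge e^{\tau\xi}R$, and $w_0=a\tau$ otherwise. In both cases
\[
G(w_0)\ge(1+c\tau\xi)R .
\]
In the second case this follows from Lemma~\ref{local}(1), applied to a two-valued profile with oscillation $\tau$.

If $w_*<w_0$, then $y-(1-w_*)\alpha=w_*\alpha/a<\tau\alpha$, and (A) holds. So suppose that $w_*\ge w_0$. As $G(1)\ge(1-o(\tau\xi))R$, concavity forces $w_*=1-o(1)$ and $G(1)\le G(w_*)$. Lemma~\ref{step} and \eqref{half} give $1-s-a\ge c$, and so $x=o(\alpha)$ by \eqref{xw}.

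Now let $b=\alpha/y$ and $E(v)=f(v)-vf(y)/y$. This function is concave and non-negative on $[0,y]$. Since $x=o(\alpha)$,
\[
e^{4\eta}R\ge\F_s(f,u)=V(b)-\frac{f(y)}y\int_{1-s}^1u+\int_0^{1-s}E(u)\ge(1-o(\delta))V(b)+\int_0^{1-s}E(u).
\]
Lemma~\ref{step} now shows that $\int_0^{1-s}E(u)=o(\xi R)$, that $b\le\rho_j+o(1)$ for a competitive $j\ge1$, and, together with \eqref{falpha}, that
\[
E(\alpha)=f(\alpha)-\Bigl(1-\frac s{b+s}\Bigr)V(b)\ge c\xi R .
\]
By concavity, $E(v)\ge c\xi R\min\{v/\alpha,1-v/y\}$ on $[0,y]$. For $b+\gamma/4\le t\le b+\gamma/2$ we have $u(t)\le\alpha/t$, so $1-u(t)/y\ge\gamma/4$. This interval lies in $[0,1-s]$ when $\gamma$ is small. Integrating over it gives $u(b+\gamma/2)=o(\alpha)$, and (B) follows.
\end{proof}

\section{The isoperimetric inequality}

We now prove Theorem~\ref{strong}. If $n=1$, then $A=[0,\alpha]$ is a tube, $m(A)=1$ and $|N_\delta[A]|=R_1=\Psi_{1,1}$.

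Let $n\ge2$ and keep the notation of Section~\ref{sec:slices}. Let $m=m(A)$ and suppose that
\begin{equation}\label{assume}
|N_\delta[A]|\le\Psi_{n,m}(\alpha,\delta).
\end{equation}
We must show that equality holds and that $A$ is a tube as described. By Lemma~\ref{Psi}(1), Theorem~\ref{dichotomy} applies. The proportion of $A$ in $\{x_i>1/2\}$ is $1/2-o(1)$ in a direction of type (A). It is $o(1)$ in a direction of type (B), by \eqref{half} and $u(t)\le\alpha/t$. So the short directions are exactly those of type (B), and
\begin{equation}\label{robust}
\text{changing $A$ by a set of volume $o(\alpha)$ does not change which directions are short.}
\end{equation}

\subsection{Some direction is not short}

Let $u$ be the profile in a direction of type (A). If $u(t)=(1+o(1))\alpha$, then $A$ and $[0,1]\times A_t$ both fill all but $o(\alpha)$ of $[0,1]\times A_0$. Hence $m(A_t)=m$ by \eqref{robust}. The induction hypothesis and Lemmas~\ref{Psi}(1) and~\ref{large} give
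\begin{equation}\label{sameClass}
|N_{\tilde\delta}[A_t]|\ge\Psi_{n-1,m}(u(t),\tilde\delta)\ge\Psi_{n,m}(u(t),\tilde\delta)\qquad(\delta'\le\tilde\delta\le\delta)
\end{equation}
for every such $t$. Let $w=\osc u$.

\paragraph{Case $w\ge p^{-3}$.}
By \eqref{slicing}, \eqref{sameClass} and Lemma~\ref{local},
\[
|N_\delta[A]|\ge\Psi_{n,m}(\alpha,\delta)\bigl(1-O(\delta p^{-4})\bigr)(1+c\delta w),
\]
which contradicts \eqref{assume}.

\paragraph{Case $0<w<p^{-3}$.}
We use a shorter step. Let $\lambda=w^{2/p}$, $\tilde s=\lambda s$ and $\tilde\delta=\delta(1-w^2\sigma)^{1/p}$, so that $\tilde s^p+\tilde\delta^p=\delta^p$. Since $u$ is non-increasing,
\[
\tilde sw\alpha\le\int_{1-\tilde s}^1\bigl(u(0)-u\bigr)\le sw\alpha,\qquad 0\le u(0)-\alpha\le w\alpha .
\]
Thus $|u/\alpha-1|\le w/\lambda=o(1)$ on $[0,1-\tilde s]$, and \eqref{sameClass} applies there. Moreover,
\[
\tilde s\bigl(u(0)-\alpha\bigr)+\int_0^{1-\tilde s}(u-\alpha)=\int_{1-\tilde s}^1\bigl(u(0)-u\bigr)\ge\tilde sw\alpha .
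\]
Now \eqref{slicing} and Lemma~\ref{local}(2) give
\[
|N_\delta[A]|\ge\Psi_{n,m}(\alpha,\delta)\bigl(1-O(\delta w^2)\bigr)\bigl(1+c\delta\lambda w-O(p^2\delta w^2/\lambda^2)\bigr).
\]
As $p^2w/\lambda^3=p^2w^{1-6/p}=o(1)$, this also contradicts \eqref{assume}.

\paragraph{Case $w=0$.}
Here $A$ contains $[0,1]\times A_0$ and has the same volume. By \eqref{sameClass} with $\tilde\delta=\delta$, equality holds in \eqref{assume} and in the induction hypothesis for $A_0$. So $A_0$ is a tube of the required kind, and so is $A$.

\subsection{Every direction is short}

Now $m=n$. Write $u_i$ for the profile in direction $i$, let $X$ be uniformly distributed on $A$, and put $r=r_n$.

\paragraph{The ball of the same volume fits.}
We claim that for some constant $\gamma=\gamma(\eps)>0$,
\begin{equation}\label{fits}
n\le K,\qquad r+\delta\le1-5\gamma,\qquad g_i:=u_i(r+2\gamma)/\alpha=o(1)\quad\text{for all }i.
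\end{equation}
Let $j$ be the largest of the competitive indices supplied by (B). For each fixed small $\gamma'>0$ we have $\Pr(X_i>\rho_j+\gamma')=o(1)$, so the differential entropy of $X_i$ is at most $\log(\rho_j+\gamma')+o(1)$. The entropy of $X$ is $\log\alpha=n\log\rho_n$. Subadditivity of entropy therefore gives $\rho_n\le\rho_j+o(1)$.

If $j<n$, then $c\le\rho_j\le1/2+o(1)$ and $\rho_n=\rho_j^{j/n}$. So in all cases $j=(1-o(1))n$. It follows that $j\ge2$, that $n\le K$ by Lemma~\ref{competitive}(1), and that $r=r_j+o(1)$. Lemma~\ref{competitive}(2) and $\rho_j\le r$ now give \eqref{fits}.

\paragraph{Passing to a minimizer.}
Consider the infimum of $|N_\delta[D]|/\Psi_{n,n}(|D|,\delta)$ over down-sets $D$ with $m(D)=n$ and $0<|D|\le(1-\delta)/2$. By \eqref{assume} it is at most $1$, and if it equals $1$ then $A$ attains it.

It is also attained if it is less than $1$. Indeed, $|N_\delta[D]|\ge d_n^n$ and $\Psi_{n,n}\le R_n$, so the volumes in a minimizing sequence stay away from $0$. A subsequence converges to a down-set in the Hausdorff metric, and hence in measure, since boundaries of down-sets are null. The constraints pass to the limit, and $|N_\delta[\cdot]|$ is lower semicontinuous.

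We may therefore assume that $A$ attains the infimum; \eqref{robust} and \eqref{fits} apply to it. It suffices to prove that $|N_\delta[A]|\ge R_n(\alpha,\delta)$, with equality only if $A=\mathbf T_n(r)$ up to a null set.

\paragraph{The tails decay quickly.}
Let $Z$ be uniformly distributed on $\mathbf T_n(\delta)$. We claim that, however $X$ and $Z$ are coupled,
\begin{equation}\label{tail}
\Pr(X_i+Z_i>1-\gamma)=o(g_i)\qquad\text{for every }i.
\end{equation}
Write $u=u_i$, $g=g_i$ and $t=r+2\gamma$, so that $t+\delta\le1-3\gamma$. If $g=0$, the probability vanishes, so assume that $g>0$.

The down-set $A'=A\cap\{x_i\le t\}$ has $m(A')=n$ by \eqref{robust}. Since $\Psi_{n,n}/v$ is non-increasing, minimality gives $|N_\delta[A']|\ge|N_\delta[A]|\,|A'|/\alpha$. Hence
\begin{equation}\label{cut}
\bigl|N_\delta[A]\cap\{x_i\ge t+\delta\}\bigr|\le\frac{|N_\delta[A]|}\alpha\int_t^1u .
\end{equation}
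Put $\delta_1=\delta g^{1/(2n)}$, $\delta_2=\delta g^{2/n}$ and $s_l=(\delta^p-\delta_l^p)^{1/p}$ for $l=1,2$. Then $s_2^p\le4s_1^p$, so $s_2\le s_1+\gamma$. For $0<v\le g\alpha$ and $1\le j<n$,
\[
\frac{R_j(v,\delta_1)}v\ge\Bigl(1+g^{-1/(2j)}\frac{d_j}{\rho_j}\Bigr)^j\ge g^{-\xi_j/2}\,\frac{R_j(\alpha,\delta)}\alpha\ge(1+M\delta)\frac{|N_\delta[A]|}\alpha,
\]
where $M=\frac18\log(1/g)-4/p$ tends to infinity. The second step is AM--GM, and the third uses $\xi_j\ge\delta/4$ and $|N_\delta[A]|\le e^{4\eta}R$.

The slice of $N_\delta[A]$ at height $x+s_1$ contains $N_{\delta_1}[A_x]$. So the induction hypothesis and \eqref{cut} give
\[
(1+M\delta)\int_Iu\le\int_t^1u\le\int_Iu+\delta g\alpha,\qquad I=[t+\delta-s_1,\ 1-s_1].
\]
The interval $I$ contains $[1-3\gamma-s_1,\,1-2\gamma-s_1]$. Therefore
\[
\Pr(X_i>1-2\gamma-s_1)\le\frac{u(1-2\gamma-s_1)}\alpha\le\frac g{M\gamma}.
\]
On the other hand, translating $\mathbf T_n(\delta)\cap\{z_i>s_2\}$ by $-s_2$ in direction $i$ moves it into $\mathbf T_n(\delta_2)$. Thus $\Pr(Z_i>s_2)\le g^2$. These two bounds prove \eqref{tail}.

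\paragraph{Transport to the ball.}
Let $T$ be the Knothe map from $A$ to $\mathbf T_n(r)$, which has the same volume. That is, $T_i$ depends only on $x_1,\dots,x_i$, and as a function of $x_i$ it is the increasing map between the corresponding conditional distributions. The conditional densities are non-increasing. So, for almost every choice of the earlier coordinates, $T_i$ is locally Lipschitz in $x_i$ and vanishes at $x_i=0$. Moreover $\prod_i\partial_iT_i=1$ almost everywhere, and $Z=\frac\delta rT(X)$ is uniform on $\mathbf T_n(\delta)$.

The map $x+\frac\delta rT(x)$ may leave the cube, so we squeeze it back. Let $\chi\colon[0,1+\delta]\to[0,1]$ be the continuous function which is the identity up to $1-\gamma$ and has slope $\gamma/(\gamma+\delta)\ge e^{-\delta/\gamma}$ afterwards. Define
\[
S_i(x)=\chi\bigl(x_i+\tfrac\delta rT_i(x)\bigr).
\]
For almost every $x\in A$, the coordinatewise minimum of $x$ and $S(x)$ lies in $A$ at distance less than $\delta$ from $S(x)$. So $S(x)\in N_\delta[A]$. The map $S$ is triangular, with $S_i$ increasing in $x_i$. Changing variables one at a time, starting with $x_n$, gives $|N_\delta[A]|\ge\int_A\prod_i\partial_iS_i$.

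Now $\xi=\delta/(r+\delta)$, and $\log(1+\frac\delta rz)=\log(1+\frac\delta r)+\xi\log z+\phi_\xi(z)$. Jensen's inequality and $\sum_i\log\partial_iT_i=0$ yield
\begin{equation}\label{knothe}
\log\frac{|N_\delta[A]|}{R_n(\alpha,\delta)}\ge\sum_{i=1}^n\Bigl(\E\,\phi_\xi\bigl(\partial_iT_i(X)\bigr)-\frac\delta\gamma\Pr(X_i+Z_i>1-\gamma)\Bigr).
\end{equation}
In direction $i$, the set $A$ contains the cylinder $[0,r+2\gamma]\times A_{r+2\gamma}$, whose base has volume $g_i\alpha$. Along almost every segment of this cylinder, $\int\partial_iT_i\le r$. So $\partial_iT_i\le r/(r+\gamma)$ on a part of the segment of length at least $\gamma$. By \eqref{deficit},
\[
\E\,\phi_\xi(\partial_iT_i(X))\ge g_i\gamma\,\phi_\xi\Bigl(\frac r{r+\gamma}\Bigr)\ge\frac{\gamma^3}2\,\delta g_i .
\]
By \eqref{tail}, the right-hand side of \eqref{knothe} is therefore at least $\frac12\sum_i\E\,\phi_\xi(\partial_iT_i(X))\ge0$. If it vanishes, then every $\partial_iT_i$ equals $1$ almost everywhere, so $T$ is the identity and $A=\mathbf T_n(r)$ up to a null set. This completes the proof of Theorem~\ref{strong}.\qed

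\section{Corollaries}

\begin{proof}[Proof of Theorems~\ref{mainCube} and~\ref{mainAll}]
The upper bound is Lemma~\ref{upper}. Take $\delta_0=\delta$, and suppose first that $\alpha\le(1-\delta)/2$. In Theorem~\ref{mainCube} we have $n\le K$. In Theorem~\ref{mainAll} we have $\log(e/\alpha)=o(K)$, so the index $0$ is not competitive. In both cases Lemma~\ref{large} gives
\[
\iso_n(\alpha,\delta)\ge q_n(\alpha,\delta)\ge\min_{t\in[n]}R_t(\alpha,\delta).
\]
Let $A$ be an optimizer. Its closure has volume $\alpha$, since $q_n$ is strictly increasing and $\iso_n\ge q_n$ up to $\frac58(1-\delta)$. So we may take $A$ compact. The down-set $C_n\cdots C_1A$ gives equality in Theorem~\ref{strong} and is therefore a tube. By $n$ applications of Lemma~\ref{undo}, so is $A$.

Now let $\alpha>(1-\delta)/2$ and $n\le K$. Given $A$ with $|A|\ge\alpha$, let $B=[0,1]^n\setminus N_\delta[A]$. By the first part, $|B|\le(1-\delta)/2$. If $|B|>0$, then \eqref{dual} gives
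\[
\min_{t\in[n]}R_t(|B|,\delta)\le|N_\delta[B]|\le1-\alpha,
\]
which is the required lower bound on $1-|B|$. For an optimizer, both inequalities are equalities. Then $B$ is a tube and $A$ is the complement of its neighborhood, up to null sets.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mainTorus}]
A non-empty subset $E$ of the circle satisfies $|N_s[E]|\ge\min\{1,|E|+2s\}$. So we may compress all fibers to arcs centered at $0$, one direction at a time. The resulting set consists of the $2^n$ reflections of a subset of $[0,1/2]^n$. For any set of this form, taking neighborhoods commutes with reflecting. Rescaling by $2$ shows that the minimum in the torus is $\iso_n(\alpha,\delta)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mainContent}]
For small $\delta$ we have $e-\eps\le(1-\eps/4)\Delta(\delta)$ and $\alpha\le\frac58(1-\delta)$. As above, Lemma~\ref{large} gives $|N_\delta[A]|\ge\min_tR_t(\alpha,\delta)$. By the proof of Lemma~\ref{upper}, the tube of volume $\alpha$ in $t$ coordinates has neighborhoods of volume at most $R_t(\alpha,\delta)$. It remains to differentiate at $\delta=0$.
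\end{proof}

We end with a question. The Euclidean theorem of~\cite{OAI,DLL} and Corollary~\ref{mainContent} show that tubes minimize $M_p$ in $[0,1]^3$, for volumes up to $1/2$, when $p=2$ and when $p$ is large. Do they do so for every $p\ge2$?

\begin{thebibliography}{99}

\bibitem{BBFW}
B.~Baker, J.~Briggs, M.~Fernandez~V and C.~Wells.
Isoperimetric inequalities in the $\ell_\infty$ cube and torus.
arXiv preprint, September 2026.

\bibitem{BLvertex}
B.~Bollob\'as and I.~Leader.
Compressions and isoperimetric inequalities.
\emph{J. Combin. Theory Ser. A}, 56(1):47--62, 1991.

\bibitem{BLedge}
B.~Bollob\'as and I.~Leader.
Edge-isoperimetric inequalities in the grid.
\emph{Combinatorica}, 11(4):299--314, 1991.

\bibitem{BF}
M.~Bonacini and A.~Fiorini.
The periodic Wulff problem in two dimensions.
arXiv:2609.06584, 2026.

\bibitem{DLL}
B.~Deng, J.~Li and Y.~Liu.
Relative isoperimetry in three-dimensional rectangular boxes.
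arXiv:2610.08644, 2026.

\bibitem{FMP}
A.~Figalli, F.~Maggi and A.~Pratelli.
A mass transportation approach to quantitative isoperimetric inequalities.
\emph{Invent. Math.}, 182:167--211, 2010.

\bibitem{Glaudo}
F.~Glaudo.
On the isoperimetric profile of the hypercube.
arXiv:2305.20051, 2023.

\bibitem{Knothe}
H.~Knothe.
Contributions to the theory of convex bodies.
\emph{Michigan Math. J.}, 4:39--52, 1957.

\bibitem{Milman}
E.~Milman.
Isoperimetric inequalities on slabs with applications to cubes and Gaussian slabs.
arXiv:2403.06602, 2024.

\bibitem{OAI}
OpenAI.
The isoperimetric conjecture for the cubic flat three-torus.
Preprint, github.com/openai/math, September 2026.

\bibitem{PR}
R.~Pedrosa and M.~Ritor\'e.
Isoperimetric domains in the Riemannian product of a circle with a simply connected space form and applications to free boundary problems.
\emph{Indiana Univ. Math. J.}, 48:1357--1394, 1999.

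\bibitem{Yu}
L.~Yu.
Dimension-free isoperimetry near Gaussian contact points.
arXiv:2610.18351, 2026.

\end{thebibliography}

\end{document}
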